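\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{a4wide}
\usepackage[T1]{fontenc}

\def\R{\mathbb R}
\def\ep{\varepsilon}
\newcommand{\qed}{\hfill $\square$\par\medskip}
\newcommand{\pf}{\noindent{\bf Proof.} }

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ass}[theo]{Assumption}
\newtheorem{rem}[theo]{Remark}

\title{Travelling waves for threshold-dependent gene drives\\ that suppress or eradicate a population}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the reaction-diffusion system of Girardin and D\'ebarre for a bistable gene drive which lowers the density of the population carrying it. The existence of travelling waves for this system was an open question. We construct a monotone wave whenever the population survives the drive. When the population is eradicated, we give an explicit condition under which two waves coexist, one invading and one retreating. Together with new non existence results, this decides existence, for every fitness cost $s>1/2$, for all growth rates outside an interval of length at most one, and for all growth rates when $s\geq 0.9$.
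\end{abstract}

\section{Introduction}

\subsection{Setting of the problem}

This paper deals with the fronts of the system
\begin{equation}\label{sys}
\begin{cases}
\partial_t p-\Delta p-2\nabla(\log n)\cdot\nabla p=b(n)f(p),\\
\partial_t n-\Delta n=n\big(w(p)b(n)-1\big),
\end{cases}
\qquad b(n):=1+r(1-n),
\end{equation}
where $x\in\R^d$, $r>0$, $w$ is decreasing and $f$ is bistable.

The unknown $n(t,x)$ is the density of a population with intrinsic growth rate $r$. The unknown $p(t,x)$ is the frequency of a gene drive, that is, of an allele which biases inheritance in its own favour \cite{Burt}. The drive is costly, so the mean fitness $w(p)$, and with it the density, drops where the drive is frequent. The resulting flux of individuals produces the term $2\nabla(\log n)\cdot\nabla p$, which opposes the advance of the drive. Our reference case is the model of Girardin and D\'ebarre \cite{GD},
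\begin{equation}\label{ref}
w(p)=1-s+s(1-p)^2,\qquad f(p)=sp(1-p)(p-\theta),\qquad \theta=\frac{2s-1}{s},
\end{equation}
with a fitness cost $s\in(\frac12,1)$. Such a drive is called \emph{threshold-dependent}, since its frequency grows only above $\theta$.

If variations of the density are neglected, \eqref{sys} reduces to a scalar bistable equation, which has a unique wave up to translation \cite{FM}. Such equations are classical in population genetics \cite{Barton,BT}, and were applied to gene drives in \cite{TSN}. A rigorous reduction of this type, on finite time intervals, is given in \cite{SV}. The effect of the advection term when $n$ is a prescribed function of $x$ or of $p$ is analysed in \cite{NSV}, see also \cite{GCD}.

Much less is known on the coupled system. For \eqref{ref}, it is proved in \cite{GD} that no wave carrying the drive exists if $r\leq\frac{2s-1}{2(1-s)}$, and the sign of the speed of a monotone wave is determined in some regions of parameters, provided such a wave exists. Existence is left open there. The case $s\in[0.5,0.7]$, inside or close to the eradication zone $r\leq\frac{s}{1-s}$, is singled out as the most interesting one, and as beyond the reach of the available methods. The simulations of \cite{GD} indicate that threshold-dependent eradication drives can invade in a small region of parameters, and they reveal an unexpected jump of the speed. Kl\"ay, Girardin, Calvez and D\'ebarre \cite{KGCD} extended the model to partial gene conversion. They obtained waves in the scalar limit $r=\infty$, and for threshold-independent drives in the limit $r=0$. We know of no existence result for a threshold-dependent drive with $0<r<\infty$, and the purpose of this paper is to provide one.

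\subsection{Assumptions and main results}

The construction of waves only uses the following properties, which hold for \eqref{ref}.

\begin{ass}[Structure of $w$ and $f$]\label{hyp}
The functions $w$ and $f$ belong to $C^1([0,1])$. We have $w(0)=1$, $w(1)>0$ and $w'<0$ on $(0,1)$. For some $\theta\in(0,1)$,
$$
f(0)=f(\theta)=f(1)=0,\qquad f<0\text{ on }(0,\theta),\qquad f>0\text{ on }(\theta,1),\qquad f'(\theta)>0 .
$$
The fitness of the drive allele $w_D(p):=w(p)+f(p)/p$, extended by continuity at $p=0$, satisfies $w_D<1$ on $[0,1]$.
\end{ass}

We write
$$
G(p,n):=w(p)b(n)-1,\qquad \bar n(p):=\max\left(0,1-\frac{1-w(p)}{r\,w(p)}\right),\qquad N_*:=\bar n(1).
$$
Thus $\bar n(p)$ is the carrying capacity at frequency $p$. We speak of a \emph{suppression drive} if $N_*>0$ and of an \emph{eradication drive} if $N_*=0$. For \eqref{ref}, eradication means $r\leq\frac s{1-s}$.

\begin{defi}[Travelling waves]\label{def:wave}
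A wave is a triple $(c,P,N)$, with $c\in\R$ and $P,N\in C^2(\R)$ taking values in $(0,1)$, such that
\begin{align}
&P''+\left(c+2\frac{N'}N\right)P'+b(N)f(P)=0\quad\text{in }\R,\label{eqP}\\
&N''+cN'+N\,G(P,N)=0\quad\text{in }\R,\label{eqN}\\
&(P,N)(-\infty)=(1,N_*),\qquad (P,N)(+\infty)=(0,1).\nonumber
\end{align}
It is monotone if $P'<0<N'$, invading if $c>0$, and retreating if $c<0$.
\end{defi}

Then $(p,n)=(P,N)(x_1-ct)$ solves \eqref{sys}. The drive sits on the left, which is opposite to the orientation used in \cite{GD}. Our first result needs no condition on the parameters other than $N_*>0$.

\begin{theo}[Suppression drives]\label{th:supp}
Under Assumption \ref{hyp}, if $N_*>0$ there is a monotone wave.
\end{theo}

To state the second one we set $V(p):=\frac r6\,w(p)\,\bar n(p)^3$.

\begin{theo}[Invading and retreating waves]\label{th:two}
Let Assumption \ref{hyp} hold, together with one of the following conditions.
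\begin{description}
\item $(A)$ We have $r\leq3$ and, for some $\theta<p_1<p_2\leq1$,
\begin{equation}\label{condA}
\frac4{1+r}\left(\frac{w(p_1)-w(p_2)}{w(p_1)-w(1)}\right)^2\big(V(p_1)-V(1)\big)^2>\int_0^\theta|f|\ \int_{p_1}^{p_2}\frac{(w')^2}{f}.
\end{equation}
\item $(B)$ We have $\displaystyle w(1)N_*^4\int_\theta^1f>\int_0^\theta|f|$.
\end{description}
Then there is an invading monotone wave. If moreover $N_*=0$, there is also a retreating monotone wave.
\end{theo}

For the reference model we obtain the following picture.

\begin{theo}[The Girardin--D\'ebarre model]\label{th:GD}
Let $w$ and $f$ be given by \eqref{ref}, with $\frac12<s<1$.
\begin{description}
\item $(i)$ If $r>\frac s{1-s}$, there is a monotone wave.
\item $(ii)$ If $s\leq0.55$ and $r\geq12(2s-1)$, there is an invading monotone wave. On the nonempty interval $12(2s-1)\leq r\leq\frac s{1-s}$, it coexists with a retreating monotone wave.
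\item $(iii)$ If $r\leq\frac s{1-s}$, every wave, monotone or not, satisfies
\begin{equation}\label{speed}
\frac{c^2}4<\frac{(1-s)(1+r)}s-1 .
\end{equation}
In particular there is no wave when $r\leq\frac{2s-1}{1-s}$.
\item $(iv)$ If $s\geq0.9$, a wave exists if and only if $r>\frac s{1-s}$.
\end{description}
\end{theo}

The threshold in $(iii)$ is twice that of \cite{GD}. It also governs the Cauchy problem for \eqref{sys}. We denote by $n_D:=pn$ and $n_O:=(1-p)n$ the densities of the two alleles.

\begin{prop}[Clearance]\label{prop:clear}
Let $(p,n)$ be a classical solution of \eqref{sys}, \eqref{ref} on $[0,\infty)\times\R^d$, with $0\leq p<1$ and $0<n\leq1$. If $n_D\leq Cn_O^{1-s}$ at $t=0$, then
$$
n_D(t,x)\leq Ce^{((1-s)(1+r)-s)t}\quad\text{for all }t\geq0,\ x\in\R^d .
$$
Hence the drive disappears exponentially fast if $r<\frac{2s-1}{1-s}$.
\end{prop}

\subsection{Comments}

{\bf On clearance.} Proposition \ref{prop:clear} takes only a few lines. For \eqref{ref} the allelic densities solve
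\begin{equation}\label{alleles}
\partial_tn_D-\Delta n_D=n_D\big((1-s)(2-p)b(n)-1\big),\qquad
\partial_tn_O-\Delta n_O=n_O\big((1-p)b(n)-1\big).
\end{equation}
Set $Z:=Ce^{((1-s)(1+r)-s)t}n_O^{1-s}$. Since $u\mapsto u^{1-s}$ is concave and $b(n)\leq1+r$,
$$
\partial_tZ-\Delta Z\geq Z\big((1-s)(1+r)-1+(1-s)(1-p)b(n)\big)\geq Z\big((1-s)(2-p)b(n)-1\big).
$$
So $Z$ is a supersolution of the linear equation solved by $n_D$, which gives $n_D\leq Z$. The threshold cannot be raised: for $r>\frac{2s-1}{1-s}$, the pair $(\theta,\bar n(\theta))$ is a positive steady state.

\medskip
\noindent{\bf On the construction of waves.} System \eqref{sys} has no comparison principle, and it is singular at $n=0$, which is the state left behind by an eradication drive. We solve a problem in a box with a normalization at the origin, and we trap the speed by excluding the end points of an interval. This technique comes from \cite{BNS}, and was used for nonlocal equations without comparison principle in \cite{BNPR,ACR}. Here only $P$ is confined to the box. We let $P'$ jump at the origin, which makes $P$ monotone, and the sign of the jump tells in which direction $c$ has to be moved.

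For an eradication drive the jump has the same sign for large $c$ and for $c$ close to $-2\sqrt r$. Waves therefore come in pairs, as flames with heat loss do \cite{Gio}, and one has to find an intermediate speed at which the sign is reversed. We use $c=0$, where the sign is governed by $\int N^4b(N)f(P)\,dP$. Integrals with the weight $N^4$ were used in \cite{NSV,GD} to study the sign of the speed. The difficulty is that $N$ is an unknown function of $P$, which vanishes at $P=1$. The main estimate of this paper, Lemma \ref{lem:I}, bounds this integral from below for all monotone frequency profiles at once.

\medskip
\noindent{\bf On what remains open.} Theorem \ref{th:GD} decides existence for all $r$ outside $\left(\frac s{1-s}-1,\frac s{1-s}\right]$. For $s\leq0.55$ the undecided values lie between $\frac{2s-1}{1-s}$ and $12(2s-1)$, two bounds whose ratio is less than $6$. We do not locate the exact boundary of the existence region when $s<0.9$. We also prove nothing on the stability of the waves, or on their exact number.

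\medskip
\noindent{\bf Organization of the paper.} Section \ref{s:bio} discusses the biological meaning of the results. The problem in a box is solved in Section \ref{s:box}. In Section \ref{s:line} we pass to the whole line and prove all the existence statements. Section \ref{s:non} contains the proof of Theorem \ref{th:GD} $(iii)$ and $(iv)$.

\section{Biological interpretation of the results}\label{s:bio}

The models with partial conversion of \cite{KGCD}, written for the allele frequency, have the form \eqref{sys} with
$$
w(p)=(1-p)^2+2Hp(1-p)+(1-s)p^2,\qquad w_D(p)=A(1-p)+(1-s)p,\qquad f=p\,(w_D-w).
$$
Let $\chi\in[0,1]$ be the conversion probability and $h\in[0,1]$ the dominance of the drive. Conversion in the germline gives $H=1-sh$ and $A=(1+\chi)(1-sh)$. Conversion in the zygote gives $H=\chi(1-s)+(1-\chi)(1-sh)$ and $A=H+\chi(1-s)$, which is \eqref{ref} when $\chi=1$. In all cases $1-s\leq H\leq1$ and
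$$
f(p)=p(1-p)\big[(A-1)(1-p)+(A+1-s-2H)p\big].
$$
The drive is thus bistable when $2H-1+s<A<1$, and Assumption \ref{hyp} is then satisfied. By Theorem \ref{th:supp}, every such suppression drive has a wave. For fixed $s$, $H$ and $r\leq3$, condition \eqref{condA} holds when $A$ is close enough to $1$, because $\theta\to0$ while $p_1$ and $p_2$ can be kept fixed.

A release threshold is sought in practice because it helps to confine a drive. Theorem \ref{th:GD} $(ii)$ shows that a drive can have a threshold, eradicate the population, and still advance as a wave against the demographic flux. For instance this occurs for $s=0.55$ and $r=1.2$. It confirms the numerical observation of \cite{GD}, and shows that the parameters do not determine the direction of the wave.

\begin{rem}[The jump of the speed]
Once the drive has been lost, the wild type recolonizes empty space at the Fisher--KPP speed $2\sqrt r$. By \eqref{speed}, every eradication wave of the reference model satisfies $|c|<2\sqrt{r-(1+r)\theta}$. Its speed can therefore never approach that of the recolonization front. This accounts for the discontinuity observed in \cite{GD} between these two regimes.
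\end{rem}

\section{The problem in a bounded box}\label{s:box}

In Sections \ref{s:box} and \ref{s:line}, Assumption \ref{hyp} is in force. For a positive solution $N$ of \eqref{eqN} we set
$$
\lambda:=\frac{N'}N,\qquad\gamma:=c+2\lambda .
$$
These functions solve the Riccati equations
\begin{equation}\label{ric}
\lambda'=-\lambda^2-c\lambda-G(P,N),\qquad 2\gamma'=c^2-4G(P,N)-\gamma^2 .
\end{equation}
On $[0,1]^2$ we have $1\leq b\leq1+r$ and $-1\leq G\leq r$, and $G$ decreases in each variable.

\subsection{The density associated with a given frequency}

For $a\geq1$, let $\mathcal C_a$ be the set of continuous nonincreasing functions $P$ on $\R$ such that $P=1$ on $(-\infty,-a]$, $P(0)=\theta$ and $P=0$ on $[a,\infty)$. We regard it as a closed, bounded and convex subset of $C([-a,a])$. The interval of admissible speeds is
$$
J:=\R\ \text{ if }N_*>0,\qquad J:=(-2\sqrt r,\infty)\ \text{ if }N_*=0 .
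$$
For given $P$, equation \eqref{eqN} describes a forced Fisher--KPP wave, see \cite{BF}. We prove the facts that we need.

\begin{lem}[The density]\label{lem:N}
For $c\in J$ and $P\in\mathcal C_a$, equation \eqref{eqN} has a unique positive nondecreasing solution $N=N[c,P]$ with $N_*\leq N\leq1$. It satisfies
$$
N(-\infty)=N_*,\qquad N(+\infty)=1,\qquad 0<\lambda\leq|c|+1 .
$$
If $N_*=0$ and $c<0$, then $\lambda\geq|c|$ on $(-\infty,-a]$. Finally, $N$ and $\lambda$ depend continuously on $(c,P)$ for the locally uniform convergence.
\end{lem}

\pf The constant $1$ is a supersolution. If $N_*>0$, then $\underline N:=N_*$ is a subsolution. If $N_*=0$, take $c_0\in(-2\sqrt r,0]$ with $c_0\leq c$, and $r_0\in(c_0^2/4,r)$. Let $\psi$ solve $\psi''+c_0\psi'+r_0\psi=0$ with $\psi(0)=0<\psi'(0)$. It increases up to a first critical point $\ell>0$, and we normalize it by $\psi(\ell)=1-r_0/r$. Replace $\psi$ by $0$ on $(-\infty,0]$ and by $\psi(\ell)$ on $[\ell,\infty)$. Since $G(P,n)=r(1-n)$ on $[a,\infty)$, the function $\underline N:=\psi(\cdot-a)$ is a weak subsolution, for all speeds not less than $c_0$ and all $P\in\mathcal C_a$.

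Let $\Gamma>0$ be the Green function of $-\partial_{xx}-c\partial_x+r+2$ on $\R$. For bounded functions, \eqref{eqN} is equivalent to
\begin{equation}\label{green}
N=\Gamma*\big[(r+2)N+NG(P,N)\big].
\end{equation}
For $N\in[0,1]$ the bracket is increasing in $N$ and nonincreasing in $P$. Iterating \eqref{green} from the constant $1$ gives a decreasing sequence of nondecreasing functions, all above $\underline N$. Its limit is a positive nondecreasing solution with $\underline N\leq N\leq1$.

Now let $N$ be any positive nondecreasing solution with values in $[N_*,1]$. Its limits at $\pm\infty$ are zeros of $n\mapsto nG(P(\pm\infty),n)$, so they are $1$ and $N_*$, and $N'(\pm\infty)=0$. The bracket in \eqref{green} is nondecreasing and nonconstant, whence $N'>0$. By \eqref{ric} we have $\lambda'\leq-\lambda^2+|c|\lambda+1$. If $\lambda$ exceeded $|c|+1$ at some point, it would blow up at a finite distance to the left. If $N_*=0$, then $G\leq0$ on $(-\infty,-a]$, so that $N'+cN$ is nondecreasing there. As it vanishes at $-\infty$, we get $\lambda\geq-c$ on this half-line.

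Let $N_1,N_2$ be two such solutions, and set $\varphi:=\log(N_1/N_2)$ and $\omega:=e^{cx}N_1N_2\varphi'$. Then
$$
\omega'=r\,w(P)\,e^{cx}N_1N_2\,(N_1-N_2)
$$
has the sign of $\varphi$. Suppose that $\varphi$ is positive somewhere. Since $\varphi(+\infty)=0$, there is $x_0$ with $\varphi(x_0)>0>\varphi'(x_0)$. Then $\varphi\geq\varphi(x_0)>0$ and $\omega\leq\omega(x_0)<0$ on $(-\infty,x_0]$. If $N_*>0$, this contradicts $\varphi(-\infty)=0$. If $N_*=0$, it contradicts $\omega(-\infty)=0$. The latter holds because $\varphi'$ is bounded, $N_i(-\infty)=0$ and, when $c<0$, $N_i=O(e^{|c|x})$ at $-\infty$. Exchanging $N_1$ and $N_2$, we obtain uniqueness.

Continuity follows from uniqueness, from the local $C^2$ bounds given by the equation, and from the bound $N\geq\underline N$, which is locally uniform in $(c,P)$. \qed

\subsection{The problem in a box}

A \emph{split profile} in $(-a,a)$ is a triple $(c,P,N)$ with $c\in J$, $P\in\mathcal C_a$ and $N=N[c,P]$ such that, on each of the intervals $[-a,0]$ and $[0,a]$, the function $P$ is of class $C^2$, solves \eqref{eqP} and satisfies $y:=-P'>0$. On each of these intervals we thus have
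\begin{equation}\label{eqy}
y'=-\gamma y+b(N)f(P),
\end{equation}
with $f(P)\geq0$ on $[-a,0]$ and $f(P)\leq0$ on $[0,a]$. Moreover $\int_{-a}^0y=1-\theta$ and $\int_0^ay=\theta$. The \emph{mismatch} of a split profile is
$$
m:=y(0^-)-y(0^+).
$$
When $m=0$, equation \eqref{eqP} holds in the whole box. We set $K:=(1+r)\max|f|$.

\subsection{A priori estimates for extreme speeds}

We begin with speeds of large modulus.

\begin{lem}[Large speeds]\label{lem:large}
There is $c_+>0$ such that, for all $a\geq1$, every split profile with $c=c_+$ has $m<0$. If $N_*>0$, there is $c_-<0$ such that, for all $a\geq1$, every split profile with $c=c_-$ has $m>0$.
\end{lem}

\pf Each of the intervals $(-1,0)$ and $(0,1)$ contains a point where $y\leq1$.

Let $c>0$, so that $\gamma\geq c$. On $[-a,0]$ we have $y'\leq K$, hence $y(0^-)\leq1+K$. On $[0,a]$ we have $y'\leq-cy$, and an integration gives $y(0^+)\geq c\theta$. Any $c_+>(1+K)/\theta$ is suitable.

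Let now $c=-k$ with $k>0$ and $3k^2/16>r$. By \eqref{ric}, $\lambda'>0$ at any point where $\lambda=k/4$. If $\lambda$ reached $k/4$ it would stay above this value, and $N$ would be unbounded. Hence $\gamma\leq-k/2$ on $\R$. On $[-a,0]$ we get $y'\geq ky/2$, so $y(0^-)\geq k(1-\theta)/2$. On $[0,a]$ we get $y'\geq-K$, so $y(0^+)\leq1+K$. It remains to take $k$ large. \qed

For an eradication drive, the sign at the lower end of $J$ is the opposite one.

\begin{lem}[Eradication drives: speeds close to $-2\sqrt r$]\label{lem:kpp}
Assume $N_*=0$. There is $c_-\in(-2\sqrt r,0)$ such that, for $a$ large enough, every split profile with $c=c_-$ has $m<0$.
\end{lem}

\pf By Assumption \ref{hyp}, $r_D:=(1+r)\max w_D-1<r$. Choose $k\in(0,2\sqrt r)$ and $\delta>0$ with $k^2/4=r_D+\delta^2$, and set $c_-:=-k$. Consider a split profile with this speed and with $m\geq0$.

On each half of the box, $D:=PN$ solves $D''-kD'+(b(N)w_D(P)-1)D=0$. At the origin $D'$ jumps by $N(0)m\geq0$. Hence $\tilde D:=e^{-kx/2}D$ satisfies $\tilde D''\geq\delta^2\tilde D$ in the sense of distributions on $(-a,a)$. Since $\tilde D(a)=0$, the maximum principle gives $\tilde D(0)\leq e^{-\delta a}\tilde D(-a)$, that is,
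$$
\theta N(0)\leq e^{-\delta a}e^{ka/2}N(-a).
$$

On the other hand, $\gamma(-a)\geq k$ by Lemma \ref{lem:N}. On $[-a,0]$ we have $P\geq\theta$, so $G(P,N)\leq(1+r)w(\theta)-1\leq r_D$, because $w(\theta)=w_D(\theta)$. By \eqref{ric}, $\gamma'>0$ at any zero of $\gamma$ in $[-a,0]$. Therefore $\gamma>0$ on this interval, which means $\lambda>k/2$, and $N(0)\geq e^{ka/2}N(-a)$. We conclude that $\theta\leq e^{-\delta a}$, which is false for large $a$. \qed

\subsection{A priori estimates for standing profiles}

For a split profile or a monotone wave, $P$ is strictly decreasing on $\{0<P<1\}$. We may therefore view $N$ as a decreasing function of $P\in(0,1)$, and define
$$
I:=\int_0^1N^4\,b(N)\,f(P)\,dP .
$$

\begin{lem}[A priori lower bound for $I$]\label{lem:I}
Assume $(A)$ or $(B)$. There is $\kappa>0$, depending only on $w$, $f$ and $r$, such that $I\geq\kappa$ for every split profile with $c=0$ and every monotone wave with $c=0$.
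\end{lem}

\pf Under $(B)$ we have $N_*>0$ and $N_*^4\leq N^4b(N)\leq b(N_*)=1/w(1)$, which gives the result.

Assume $(A)$, and set
$$
B(n):=\int_0^n\nu\,b(\nu)\,d\nu=\frac{1+r}2n^2-\frac r3n^3 .
$$
A direct computation shows that $V(p)=w(p)B(\bar n(p))-\bar n(p)^2/2$. For $p\in[0,1]$, consider the energy with frozen frequency
$$
\mathcal H_p(x):=\frac12N'(x)^2+w(p)B(N(x))-\frac12N(x)^2 .
$$
By \eqref{eqN} with $c=0$,
$$
\mathcal H_p'=\big(w(p)-w(P)\big)\,N\,b(N)\,N' .
$$
Let $x_1$ be the point where $P=p_1$. Since $P$ and $w$ are nonincreasing and $N'>0$, the function $\mathcal H_{p_1}$ attains its maximum over $\R$ at $x_1$. Moreover $N$ takes the value $\bar n(p_1)\in[N_*,1)$, or tends to it at $-\infty$. Hence
$$
\mathcal H_{p_1}(x_1)\geq V(p_1).
$$
The function $\mathcal H(x):=\mathcal H_{P(x)}(x)$ satisfies $\mathcal H'=w'(P)P'B(N)$ and $\mathcal H(-\infty)=V(1)$. Integrating over $(-\infty,x_1)$, we obtain
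$$
\int_{p_1}^1B(N)\,|w'(P)|\,dP\geq V(p_1)-V(1)\geq0 .
$$
As $B(N)$ decreases with $P$, its mean value for the measure $|w'|\,dP$ over $(p_1,p_2)$ is at least its mean value over $(p_1,1)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\left(\frac{w(p_1)-w(p_2)}{w(p_1)-w(1)}\right)^2\big(V(p_1)-V(1)\big)^2\leq\int_{p_1}^{p_2}B(N)^2f(P)\,dP\ \int_{p_1}^{p_2}\frac{(w')^2}f .
\end{equation}

It remains to compare $B(n)^2$ with $n^4b(n)$. For $n\in[0,1]$ and $r\leq3$, the number $t:=rn/(1+r)$ lies in $[0,\frac34]$, so that $(1-\frac23t)^2\leq1-t$. This reads
$$
\frac4{1+r}B(n)^2\leq n^4b(n).
$$
In addition $n^4b(n)$ is increasing on $[0,1]$ for $r\leq3$, hence at most $1$. Therefore
$$
I\geq\frac4{1+r}\int_{p_1}^{p_2}B(N)^2f(P)\,dP-\int_0^\theta|f| ,
$$
and we conclude by \eqref{CS} and \eqref{condA}. \qed

\begin{lem}[Standing profiles]\label{lem:zero}
Assume $(A)$ or $(B)$. For $a$ large enough, every split profile with $c=0$ has $m>0$. Moreover no monotone wave has speed $c=0$.
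\end{lem}

\pf Let $c=0$ and $z:=N^2y$. By \eqref{eqy},
$$
z'=N^2b(N)f(P),\qquad (z^2)'=2N^4b(N)f(P)\,y .
$$
For a split profile, we integrate over the two halves of the box and get
$$
z(0^-)^2-z(0^+)^2=2I+z(-a)^2-z(a)^2 .
$$
On $[0,a]$ the function $z$ is nonincreasing and $z\leq y$, so $z(a)\leq\theta/a$. The left-hand side, which has the sign of $m$, is thus at least $2\kappa-\theta^2/a^2$.

For a monotone wave, $(z^2)'$ is integrable, so $z$ has limits at $\pm\infty$. They vanish, since $0<z\leq y$ and $y$ is integrable. Hence $I=0$, contrary to Lemma \ref{lem:I}. \qed

\subsection{Construction of a solution in the box}

\begin{prop}[A solution in the box]\label{prop:box}
Let $a\geq1$, let $c_1<c_2$ belong to $J$, and let $\ep\in\{-1,1\}$. Assume that
\begin{equation}\label{signs}
\ep m>0\text{ for all split profiles with }c=c_1,\qquad \ep m<0\text{ for all split profiles with }c=c_2 .
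\end{equation}
Then there is a split profile with $c\in(c_1,c_2)$ and $m=0$.
\end{prop}

\pf The functions $g_0(p):=-f(p)/p$ on $[0,\theta]$ and $g_1(p):=f(p)/(1-p)$ on $[\theta,1]$ are continuous and nonnegative. Given $(c,P)\in[c_1,c_2]\times\mathcal C_a$, let $N=N[c,P]$, and let $\gamma$ be the corresponding drift. Consider the linear problems
\begin{align*}
&u''+\gamma u'=b(N)g_1(P)\,u\ \text{ in }(-a,0), &&u(-a)=0,\quad u(0)=1-\theta,\\
&v''+\gamma v'=b(N)g_0(P)\,v\ \text{ in }(0,a), &&v(0)=\theta,\quad v(a)=0 .
\end{align*}
The solution of the first equation with $u(-a)=0$ and $u'(-a)=1$ has $u'>0$ on $[-a,0]$, because $e^{\int\gamma}u'$ is nondecreasing as long as $u\geq0$. So the first problem has a unique solution, and $u'>0$. In the same way the second one has a unique solution, and $v'<0$.

Define $\hat P\in\mathcal C_a$ by $\hat P:=1-u$ on $[-a,0]$ and $\hat P:=v$ on $[0,a]$. Set $\hat m:=u'(0)+v'(0)$, and let $\Pi$ be the projection of $\R$ onto $[c_1,c_2]$. By Lemma \ref{lem:N}, the map
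$$
(c,P)\mapsto\big(\Pi(c+\ep\hat m),\hat P\big)
$$
is continuous from $[c_1,c_2]\times\mathcal C_a$ into itself. The coefficients of the linear problems are uniformly bounded, so its range is relatively compact. Schauder's theorem provides a fixed point. It is a split profile with $m=\hat m$ and $c=\Pi(c+\ep m)$. By \eqref{signs}, $c$ is not an end point of $[c_1,c_2]$, and therefore $m=0$. \qed

\section{The waves on the whole line}\label{s:line}

Let $c_1<c_2$ in $J$ and $\ep\in\{-1,1\}$ be such that \eqref{signs} holds for all large $a$. Denote by $(c_a,P_a,N_a)$ the solution given by Proposition \ref{prop:box}. By Lemma \ref{lem:N} and \eqref{ric}, the functions $\lambda_a$ and $\gamma_a$ are bounded in $C^1(\R)$, uniformly in $a$. From \eqref{eqy} and $\int y_a=1$ we get $y_a\leq1+K+\|\gamma_a\|_\infty$. Along a sequence $a\to\infty$ we may therefore assume that $c_a\to c\in[c_1,c_2]$, that $(P_a,N_a)\to(P,N)$ in $C^2_{loc}(\R)$, and that $\lambda_a\to\lambda$ in $C^1_{loc}(\R)$.

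In the limit, $P$ is nonincreasing with $P(0)=\theta$, the function $\lambda\geq0$ is bounded, $N'=\lambda N$ and $N_*\leq N\leq1$. With $\gamma=c+2\lambda$, the equations \eqref{eqN}, \eqref{ric} and
\begin{equation}\label{eqPlim}
P''+\gamma P'+b(N)f(P)=0
\end{equation}
hold in $\R$. Two degeneracies have to be excluded, namely $P\equiv\theta$ and $N\equiv0$.

\subsection{The frequency does not flatten}

\begin{lem}[Slope at the origin]\label{lem:slope}
We have $P'(0)<0$.
\end{lem}

\pf Otherwise $P\equiv\theta$, by uniqueness for the Cauchy problem associated with \eqref{eqPlim}. The increasing functions $\phi_a:=(\theta-P_a)/y_a(0)$ solve
$$
\phi_a''+\gamma_a\phi_a'+b(N_a)\frac{f(P_a)}{P_a-\theta}\,\phi_a=0,\qquad\phi_a(0)=0,\quad\phi_a'(0)=1 .
$$
They converge to a solution of $\phi''+\gamma\phi'+b(N)f'(\theta)\phi=0$ with $\phi'\geq0$, $\phi(0)=0$ and $\phi'(0)=1$.

If $\gamma\geq0$ on $[1,\infty)$, then $\phi''\leq-f'(\theta)\phi(1)<0$ there, which is incompatible with $\phi'\geq0$. If $\gamma\leq0$ on $(-\infty,-1]$, then $\phi''\geq f'(\theta)|\phi(-1)|>0$ there, which is also incompatible with $\phi'\geq0$. So there are $x_1<x_2$ with $\gamma(x_1)>0>\gamma(x_2)$.

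Let $x_0$ be the first zero of $\gamma$ after $x_1$. Then $\gamma'(x_0)\leq0$, and \eqref{ric} gives $c^2\leq4G(\theta,N(x_0))$. Since $N$ is nondecreasing, $c^2\leq4G(\theta,N)$ on all of $(-\infty,x_0]$, so that $2\gamma'\leq-\gamma^2$ on this half-line. As $\gamma(x_1)>0$, the function $\gamma$ blows up at a finite distance to the left of $x_1$, a contradiction. \qed

\subsection{Behaviours as $x\to\pm\infty$}

\begin{prop}[The limit is a wave]\label{prop:line}
The triple $(c,P,N)$ is a monotone wave, with $c\in[c_1,c_2]$.
\end{prop}

\pf By Lemma \ref{lem:slope}, $P(-\infty)>\theta>P(+\infty)$. Since $P'$ is bounded and $\gamma P'$ is integrable, \eqref{eqPlim} shows that $\int_0^xb(N)f(P)$ is bounded. As $b\geq1$, both limits of $P$ are zeros of $f$, so $P(-\infty)=1$ and $P(+\infty)=0$.

The function $-e^{\int\gamma}P'\geq0$ is nondecreasing on $(-\infty,0]$ and nonincreasing on $[0,\infty)$. If it vanished at some point, $P$ would be equal to $1$ or to $0$ on a half-line, hence everywhere by \eqref{eqPlim}. Thus $P'<0$ and $0<P<1$.

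Since $N'=\lambda N$, either $N>0$ or $N\equiv0$. In the second case $N_*=0$, so $c>-2\sqrt r$ and $\min_{\ell\geq0}(\ell^2+c\ell+r)>0$. As $G(P,0)\to r$ at $+\infty$, equation \eqref{ric} then forces $\lambda\to-\infty$, which is absurd. Hence $N>0$. Exactly as in Lemma \ref{lem:N}, we deduce that $N(-\infty)=N_*$, $N(+\infty)=1$ and $N'>0$. \qed

\noindent{\bf Proof of Theorem \ref{th:supp}.} By Lemma \ref{lem:large}, condition \eqref{signs} holds with $[c_1,c_2]=[c_-,c_+]$ and $\ep=1$. We apply Proposition \ref{prop:line}. \qed

\noindent{\bf Proof of Theorem \ref{th:two}.} By Lemmas \ref{lem:large} and \ref{lem:zero}, condition \eqref{signs} holds for large $a$ with $[c_1,c_2]=[0,c_+]$ and $\ep=1$. If $N_*=0$, by Lemmas \ref{lem:kpp} and \ref{lem:zero} it also holds with $[c_1,c_2]=[c_-,0]$ and $\ep=-1$. In each case Proposition \ref{prop:line} provides a monotone wave, whose speed is not zero by Lemma \ref{lem:zero}. \qed

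\subsection{The explicit range of parameters}

Theorem \ref{th:GD} $(i)$ is a special case of Theorem \ref{th:supp}. We now prove $(ii)$ by checking the hypotheses of Theorem \ref{th:two}. Let $\eta:=2s-1\in(0,\frac1{10}]$. We have $12\eta<\frac{1+\eta}{1-\eta}=\frac s{1-s}\leq\frac{11}9$, and
$$
\int_0^\theta|f|=\frac{\theta^3}{12},\qquad\int_0^1f=\frac{2-3s}{12},\qquad\frac{w'(p)^2}{f(p)}=\frac{4s(1-p)}{p(p-\theta)} .
$$

\noindent{\bf The case $12\eta\leq r\leq\frac s{1-s}$.} We check \eqref{condA} with $p_1=\frac32\theta=\frac{3\eta}{1+\eta}$ and $p_2=1$. Since $\int_{p_1}^\infty\frac{dp}{p(p-\theta)}=\frac{\ln3}\theta$, its right-hand side is at most
$$
\frac{s\theta^2(1-p_1)\ln3}3=\frac{2\eta^2(1-2\eta)\ln3}{3(1+\eta)^2}.
$$
Here $V(1)=0$, so its left-hand side equals $\frac{r^2}{9(1+r)}w(p_1)^2\bar n(p_1)^6$, which is nondecreasing in $r$. We may thus take $r=12\eta$, and it suffices to show that
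\begin{equation}\label{num}
24\,w(p_1)^2\,\bar n(p_1)^6>\frac{(1+12\eta)(1-2\eta)}{(1+\eta)^2}\ln3,
\end{equation}
where
$$
w(p_1)=\frac{2-4\eta+3\eta^2}{2(1+\eta)},\qquad\bar n(p_1)=1-\frac{2-\eta}{4(2-4\eta+3\eta^2)} .
$$
On $[0,\frac1{10}]$ these two functions of $\eta$ are decreasing. The right-hand side of \eqref{num} is increasing, its logarithmic derivative being at least $\frac{60}{11}-\frac52-2>0$. It remains to consider $\eta=\frac1{10}$. Then $w(p_1)=\frac{163}{220}>0.74$ and $\bar n(p_1)=\frac{231}{326}>0.708$, so the left-hand side of \eqref{num} exceeds $1.65$. The right-hand side is $\frac{16}{11}\ln3<1.6$.

\medskip
\noindent{\bf The case $\frac s{1-s}<r\leq3$.} We keep the same $p_1$ and $p_2$. The right-hand side of \eqref{condA} does not depend on $r$, and $\frac s{1-s}>1$. By the previous case, it is enough to see that the left-hand side is nondecreasing in $r\geq1$. A differentiation gives $V'=w'\,B(\bar n)$, so that
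$$
\frac{V(p_1)-V(1)}{\sqrt{1+r}}=\int_{p_1}^1\frac{B(\bar n(p))}{\sqrt{1+r}}\,|w'(p)|\,dp .
$$
Now $\bar n(p)$ is nondecreasing in $r$, and $B$ is increasing on $[0,1]$. For fixed $n\in[0,1]$ we have $B(n)=\frac{n^2}2(1+r\ell)$ with $\ell=1-\frac23n\geq\frac13$. The derivative of $(1+r\ell)/\sqrt{1+r}$ with respect to $r$ has the sign of $\ell(2+r)-1$, which is nonnegative for $r\geq1$. The claim follows.

\medskip
\noindent{\bf The case $r>3$.} We have $N_*\geq\frac{16}{27}$ and $w(1)\geq0.45$, so $w(1)N_*^4>\frac1{20}$. Condition $(B)$ follows from $\frac{2-3s}{20}\geq0.0175>\left(\frac2{11}\right)^3\geq\theta^3$. This completes the proof of Theorem \ref{th:GD} $(ii)$. \qed

\section{Non existence of eradication waves}\label{s:non}

In this section $w$ and $f$ are given by \eqref{ref}, and $r\leq\frac s{1-s}$. We write
$$
\sigma:=1-s,\qquad\beta:=\sigma(1+r)\leq1,\qquad E:=1+\frac{c^2}4 .
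$$
Given a wave, we set $Q:=1-P$, $D:=PN$ and $O:=QN$. By \eqref{alleles},
\begin{equation}\label{DO}
D''+cD'=\big(1-\sigma(1+Q)b(N)\big)D,\qquad O''+cO'=\big(1-Qb(N)\big)O .
\end{equation}
No monotonicity is assumed.

\subsection{A bound for the speed}

\begin{lem}[Decay rates]\label{lem:rates}
Let $\mu:=D'/D$ and $\nu:=O'/O$. Then
$$
\nu(+\infty)=0,\qquad\mu(+\infty)=-\frac c2-\sqrt{\frac{c^2}4+2s-1},\qquad\nu(-\infty)=-\frac c2+\sqrt E .
$$
If $E>\beta$, then $\mu(-\infty)=-\frac c2+\sqrt{E-\beta}$.
\end{lem}

\pf The first limit holds because $O\to1$, and thus $O'\to0$, at $+\infty$. For the others we use a standard property of the Riccati equation. If $u>0$ solves $u''+cu'=\alpha(x)u$ on $\R$, and if $\alpha$ tends to $\alpha_\infty>-c^2/4$ at one end, then $u'/u$ tends at that end to one of the two roots of $\ell^2+c\ell=\alpha_\infty$. For the three limits in question, $\alpha_\infty$ equals $2s-1$, $1$ and $1-\beta$ respectively. The boundedness of $D$ and $O$ selects the announced root, except for $\mu(-\infty)$ when $\beta=1$ and $c<0$. In that case the roots are $0$ and $|c|$, and we have to rule out $0$.

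Suppose that $\mu(-\infty)=0$. As $\nu(-\infty)>0$, the function $Q\leq O/D$ decays exponentially at $-\infty$. Since $\sigma b(N)\leq1$, \eqref{DO} gives $\mu'\geq\mu(|c|-\mu)-Q$. Near $-\infty$ the positive part of $\mu$ therefore satisfies $(\mu^+)'\geq\frac{|c|}2\mu^+-Q$ almost everywhere. It follows that $\mu^+$ is integrable near $-\infty$, which contradicts $D(-\infty)=0$. \qed

\noindent{\bf Proof of Theorem \ref{th:GD} $(iii)$.} Set $W:=D^{1/s}O^{-\sigma/s}$ and $\omega:=W'/W$, so that $\mu=s\omega+\sigma\nu$. By \eqref{DO},
$$
\mu'+\mu^2+c\mu-\sigma\,(\nu'+\nu^2+c\nu)=s-\sigma b(N).
$$
By convexity, $\mu^2\leq s\omega^2+\sigma\nu^2$. Hence $\omega'+\omega^2+c\omega\geq1-\sigma b(N)/s$, and
\begin{equation}\label{W}
W''+cW'\geq\left(1-\frac\beta s\right)W .
\end{equation}

Suppose that \eqref{speed} fails, that is, $E\geq\beta/s$. Then \eqref{W} shows that $e^{cx/2}W$ is convex. By Lemma \ref{lem:rates}, its logarithmic derivative tends to
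$$
\frac{\sqrt{E-\beta}-\sigma\sqrt E}s\ \text{ at }-\infty,\qquad-\frac1s\left(\sqrt{\frac{c^2}4+2s-1}+\frac{\sigma c}2\right)\ \text{ at }+\infty .
$$
The first limit is positive, because $E-\beta\geq\sigma E>\sigma^2E$. The second one is negative. This contradicts convexity. \qed

\begin{rem}[No condition on $P$ at $-\infty$]
For $r\leq\frac{2s-1}{1-s}$, non existence holds in a wider class, in which $P(-\infty)$ is not prescribed. Consider a bounded solution of \eqref{eqP}--\eqref{eqN} with $0\leq P\leq1$, $P\not\equiv0$, $N>0$, $(P,N)(+\infty)=(0,1)$ and $N(-\infty)=0$. By \eqref{DO}, $D$ and $O$ are positive. Since $\beta\leq s$, \eqref{W} shows that $e^{cx}W'$ is nondecreasing. As $W>0$ and $W(+\infty)=0$, this forces $W'<0$. Now $W=NP^{1/s}Q^{-\sigma/s}$, so $Q^{\sigma/s}\leq N/W(0)$ on $(-\infty,0]$. Hence $P(-\infty)=1$, and the above proof applies.
\end{rem}

\subsection{Large fitness costs}

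\noindent{\bf Proof of Theorem \ref{th:GD} $(iv)$.} In view of $(i)$, we have to exclude waves when $s\geq0.9$ and $r\leq\frac s{1-s}$. Suppose that there is one. By $(iii)$,
$$
r>\frac{2s-1}{1-s}\geq8,\qquad|c|<2\sqrt{\frac1s-1}\leq\frac23 .
$$
We show that the wild type would then advance too fast.

The function $D$ vanishes at both ends. At a point where it is maximal, \eqref{DO} gives $\sigma(1+Q)b(N)\geq1$. Since $\sigma b(N)\leq1-\frac r{1+r}N$, we get $N\leq\frac98\frac Q{1+Q}$ at this point, and
$$
\max D\leq\frac98\max_{0\leq q\leq1}\frac{q(1-q)}{1+q}=\frac98(3-2\sqrt2)<\frac15 .
$$
Thus $N\leq O+\frac15$. On the set $\Omega:=\{O<\frac34\}$, using $r\geq8$, we obtain
$$
Qb(N)-1=\frac{(1+r)O}N-rO-1\geq\frac{9O}{O+\frac15}-8O-1\geq\frac{8\left(O-\frac1{30}\right)\left(\frac34-O\right)}{O+\frac15}=:g(O).
$$
Consequently $O''+cO'+Og(O)\leq0$ in $\Omega$.

Let $\phi(x):=\frac34\left(1+e^{-3x/2}\right)^{-1}$, which solves $\phi'=2\phi(\frac34-\phi)$. We have
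$$
\phi''+c\phi'+\phi g(\phi)=\phi'\left[\frac32+c-4\phi+\frac{4\left(\phi-\frac1{30}\right)}{\phi+\frac15}\right].
$$
The bracket is a concave function of $\phi$. It equals $\frac56+c>0$ at $\phi=0$, and it exceeds $\frac32+c>0$ at $\phi=\frac34$. So $\phi''+c\phi'+\phi g(\phi)>0$ in $\R$.

The open set $\Omega$ is nonempty and bounded from above. On it, define $\tau(x):=x-\phi^{-1}(O(x))$. This function tends to $-\infty$ at the boundary points of $\Omega$. By Lemma \ref{lem:rates}, $\tau(x)=\left(1-\frac23\nu(-\infty)\right)x+o(|x|)$ as $x\to-\infty$, and $\nu(-\infty)<\frac32$ because $c>-\frac56$. So $\tau(-\infty)=-\infty$ too, and $\tau$ attains its maximum $\tau_0$ at some $x_0\in\Omega$. Then $O\geq\phi(\cdot-\tau_0)$ in $\Omega$, with equality at $x_0$. At this point the two functions have the same first derivative and $O''\geq\phi''(\cdot-\tau_0)$. Hence $O''+cO'+Og(O)>0$ at $x_0$, a contradiction. \qed

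\end{document}
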